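\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mt}{\widetilde{\mathfrak{M}}}
\newcommand{\Att}{\mathfrak{A}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\IH}{I\!H}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
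\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\subs}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\qed\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Integral and modular intersection cohomology\\ of hypertoric varieties}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot and Webster showed that the rational intersection Betti numbers of an
affine hypertoric variety are the $h$-numbers of a broken circuit complex. We
extend their theorem to other coefficients, with no hypothesis on the arrangement.
We compute the equivariant intersection cohomology over the integers and over every
field, and we determine exactly the fields over which the broken circuit formula
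holds. An explicit finite complex computes the ordinary intersection cohomology in
every characteristic greater than a quarter of the complex dimension, and bounds it
in the remaining ones.
\end{quote}}
\bigskip

\noindent
Let $N$ be a lattice of rank $d$ with dual lattice $V$, and let
$\A=(a_1,\ldots,a_n)$ be a list of nonzero vectors in $N$ that span $N_\Q$. We
regard $\A$ as a central arrangement of weighted, cooriented hyperplanes in $V$. It
determines a complex affine hypertoric variety $\M(\A)$ of dimension $2d$, with an
action of the torus $T=N\otimes\C^\times$. The main theorem of Proudfoot and
Webster \cite[4.3]{PW} says that $\IH^*(\M(\A);\Q)$ has Poincar\'e polynomial
\begin{equation}\label{hbr}
h^{br}_\A(q)=\sum_F|\mu(F)|\,q^{\rk F}(1-q)^{d-\rk F},
\end{equation}
the $h$-polynomial of the broken circuit complex. Here $q$ has degree $2$, the sum
is over the flats of $\A$, and $\mu$ is the M\"obius function. In positive
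characteristic this fails already for Kleinian singularities. Our purpose is to
find what replaces it.

The answer is expressed through the following lattices. We view flats as subsets of
$I=\{1,\ldots,n\}$. For a flat $F$, let $N_F\subs N$ be the saturation of the span
of $\{a_i\mid i\in F\}$, and let $V_F\subs V$ be its annihilator. If $B$ is a basis
of $F$, let $m(B)$ be the index in $N_F$ of the span of $\{a_i\mid i\in B\}$. When
$G$ covers $F$, we write $F\lessdot G$, choose a generator $\nu_{FG}$ of
$N_G/N_F\cong\Z$, and put
$$\ell_{FG}=\sum_{i\in G\sm F}c_i\,x_i\in\Z[x_1,\ldots,x_n],
\qquad\text{where }a_i\equiv c_i\,\nu_{FG}\pmod{N_F}.$$
The {\bf flag lattice} $Y_F$ is the group generated by the products
$\ell_{F_0F_1}\cdots\ell_{F_{r-1}F_r}$ for all chains
$\emptyset=F_0\lessdot\cdots\lessdot F_r=F$. Such a product is a sum of terms
$\pm m(B)\,x_B$, where $B$ is a basis of $F$ and $x_B=\prod_{i\in B}x_i$. Hence the
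form for which the $x_B$ are orthogonal and $(x_B,x_B)=1/m(B)$ is integral and
positive definite on $Y_F$. For a field $k$, let $L_F$ be the quotient of
$Y_F\otimes k$ by the radical of this form, and let $\rho_k(F)=\dim L_F$. Our first
result has no restriction on $\A$ or $k$ (Theorem \ref{modular}).

\begin{theorem*}
The group $\IH^*_T(\M(\A);k)$ vanishes in odd degrees, and
$$\sum_i\dim\IH^{2i}_T(\M(\A);k)\,q^i=\sum_F\rho_k(F)\Big(\frac q{1-q}\Big)^{\rk F}.$$
\end{theorem*}

In characteristic zero we have $\rho_k(F)=|\mu(F)|$, and the right-hand side is
$h^{br}_\A(q)/(1-q)^d$. We also determine the module structure over $S=\Sym V$, both
over $k$ and over $\Z$ (Theorem \ref{integral}).

This module need not be free, so the ordinary Betti numbers require more work. Let
$$C(\A;k)=\bigoplus_{F,\,b}L_F\otimes\Lambda^bV_F,\qquad
y\otimes\omega\longmapsto\sum_{G\gtrdot F}y\,\ell_{FG}\otimes\iota_{\nu_{FG}}\omega,$$
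where $\iota$ denotes contraction and the summand shown has degree $2\rk F+b$.
Define $C(\A;\Z)$ in the same way, with $Y_F$ in place of $L_F$. We check in Section
\ref{flag} that these are complexes, and in Section \ref{betti} we prove the
following (Theorem \ref{ordinary}).

\begin{theorem*}
Let $k$ have characteristic $p>d/2$. Then
$$\IH^*(\M(\A);k)\cong H^*(C(\A;k)),$$
and $\IH^*(\M(\A);\Z)\cong H^*(C(\A;\Z))$ after localizing at $p$.
\end{theorem*}

For $0<p\le d/2$ we prove only that $H^i(C(\A;k))$ bounds $\IH^i(\M(\A);k)$ from
above, with equality for $i<2p-1$. We do not know whether equality always holds.
The range of validity of \eqref{hbr}, however, can be settled at every prime. Let
$\delta(\A)$ be the determinant of the form on $Y_I$. The next statement combines
Theorems \ref{criterion} and \ref{torsion}.

\begin{theorem*}
The Poincar\'e polynomial of $\IH^*(\M(\A);k)$ is $h^{br}_\A(q)$ if and only if
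$\delta(\A)\ne0$ in $k$. The local integral intersection cohomology groups of
$\M(\A)$ are all free of $p$-torsion if and only if, for every flat $F$, the
primitive normal vectors of the hyperplanes in $F$ span $N_F\otimes\Fp$.
\end{theorem*}

The closest earlier work is as follows. In characteristic zero, Braden and
Proudfoot \cite{BP} refined \cite{PW} to a computation of the equivariant
intersection cohomology with a ring structure. Our first formula then corresponds
to Terao's decomposition of the Orlik--Terao algebra \cite{Te}. For unimodular
arrangements, Braden and Mautner \cite{BM1,BM2} described the category of perverse
sheaves in any characteristic. They showed that hyperbolic restriction is exact,
decided when the category is semisimple, and expressed the characters of its simple
objects through ranks of the contravariant form of Schechtman and Varchenko
\cite{SV}. Our form is theirs when $\A$ is unimodular. What we add is the passage
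from hyperbolic restriction to intersection cohomology groups, together with the
treatment of arbitrary arrangements. Among individual cases, Juteau \cite{Ju}
treated Kleinian singularities and minimal nilpotent orbit closures, and the
integral cohomology of smooth links with $d=2$ was computed in \cite{BGM,He}.

Our method is to cut $\M(\A)$ into pieces indexed by flats, using Kirwan's
stratification \cite{Ki} for the action of $T$. In Section \ref{strat} we show that
this stratification is equivariantly perfect for all of the perverse sheaves that
we need, whatever the coefficients. This takes the place of the purity arguments
in \cite{PW}.

\section{Hypertoric varieties}\label{hyper}

The torus $T^n=(\C^\times)^n$ acts on
$$\cZ=\big\{(z,w,\lambda)\in\C^n\times\C^n\times V_\C\ \big|\
z_iw_i=\langle\lambda,a_i\rangle\text{ for all }i\big\}$$
by $t(z,w,\lambda)=(tz,t^{-1}w,\lambda)$. Let $K$ be the kernel of the surjection
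$T^n\to T$ defined by $\A$. The {\bf hypertoric variety} $\M=\M(\A)$ is the affine
quotient of $\cZ$ by $K$. Its coordinate ring is $\bigoplus_{u\in V}\C[V_\C]f_u$,
where
$$f_u=\prod_i z_i^{\max(\langle u,a_i\rangle,0)}\,w_i^{\max(-\langle u,a_i\rangle,0)}
\qquad\text{and}\qquad f_u(tx)=u(t)f_u(x).$$
For a flat $F$, write $\crk F=d-\rk F$ and $T_F=N_F\otimes\C^\times$. The
{\bf localization} $\A_F$ is the list $(a_i)_{i\in F}$ in the lattice $N_F$.

To a point $x\in\M$ represented by $(z,w,\lambda)$ we attach the cone
$$\sigma(x)=\big\{u\in V_\R\ \big|\ \langle u,a_i\rangle\le0\text{ if }z_i=0,\
\text{ and }\ \langle u,a_i\rangle\ge0\text{ if }w_i=0\big\}.$$
Its lattice points are those $u$ with $f_u(x)\ne0$, so it depends only on $x$. Every
face of $\sigma(x)$ spans $(V_F)_\R$ for some flat $F$. If $\sigma(x)$ itself spans
$(V_F)_\R$, then $x$ has stabilizer $T_F$, and we let $\M^F$ be the set of such
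points. The cone contains $V_G$, where $G=\{i\mid\langle\lambda,a_i\rangle=0\}$, so it
contains a line unless $\lambda=0$. In particular $\M^I$ is a single point $0$, the
vertex of the affine cone $\M$.

Choose $\alpha\in\Z^n$ such that the affine hyperplanes
$\langle v,a_i\rangle+\alpha_i=0$ form a simple arrangement. A point of $\cZ$ is
{\bf semistable} if there is some $v\in V_\Q$ for which
$\langle v,a_i\rangle+\alpha_i$ is $\le0$ whenever $z_i=0$ and $\ge0$ whenever
$w_i=0$. Let $\Mt=\Mt(\A)=\cZ^{ss}/K$. We use the following facts.

\begin{itemize}
\item The variety $\Mt$ is an orbifold \cite{BD}, and $\pi:\Mt\to\M$ is projective
and semismall \cite[2.7]{PW}.
\item The ring $H^*_T(\Mt;\Q)=H^*_{T^n}(\cZ^{ss};\Q)$ is the Stanley--Reisner ring
$$\SR(\A)=\Q[x_1,\ldots,x_n]\big/\langle x_C\mid C\text{ dependent}\rangle,$$
where $x_i$, of degree $2$, is the Chern class of the $i^{\rm th}$ character of $T^n$
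\cite{HS,Ko}; see \cite[6.1]{PW}. An element $v\in V\subs S=H_T^*(pt;\Z)$ acts as
$\sum_i\langle v,a_i\rangle x_i$.
\item The $T$-fixed points of $\Mt$ are indexed by the bases $B$ of $I$. Near such a
point, $\Mt$ is the quotient of $T^*\C^B$ by the kernel of $(\C^\times)^B\to T$, a
group of order $m(B)$ \cite{BD}. The classes $x_i$ with $i\notin B$ vanish there.
\end{itemize}

Let $\res_F:\SR(\A)\to\SR(\A_F)$ be the map that sets $x_i=0$ for $i\notin F$. For
$u\in V_\Q$, let $U_u=\{x\mid u\in\sigma(x)\}$. This is the open set where
$f_{cu}\ne0$, for any $c>0$ with $cu\in V$. The following is a Zariski local version
of \cite[2.4 \& 2.5]{PW}.

\begin{lemma}\label{chart}
Let $F=\{i\mid\langle u,a_i\rangle=0\}$. There are $T$-equivariant isomorphisms
\begin{align*}
U_u&\cong T\times_{T_F}\big(\M(\A_F)\times(V_F)_\C\big),\\
\pi^{-1}(U_u)&\cong T\times_{T_F}\big(\Mt(\A_F)\times(V_F)_\C\big),
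\end{align*}
compatible with $\pi$. Restriction to $\pi^{-1}(U_u)$ induces $\res_F$ on equivariant
cohomology.
\end{lemma}

\begin{proof}
The preimage of $U_u$ in $\cZ$ is the set where $z_i\ne0$ if
$\langle u,a_i\rangle>0$ and $w_i\ne0$ if $\langle u,a_i\rangle<0$. It equals
$T^n\times_{(\C^\times)^F}\cZ'$, where $\cZ'$ is the locus on which these coordinates
are $1$. On $\cZ'$ the other coordinates indexed by $I\sm F$ are determined by
$\lambda$, so a splitting of $V\to V/V_F$ identifies $\cZ'$ with
$\cZ(\A_F)\times(V_F)_\C$. The map $(\C^\times)^F\to T$ has image $T_F$, and its kernel
is the group $K$ of $\A_F$. Taking quotients gives the first isomorphism.

Over $U_u$, the semistability inequalities with $i\notin F$ can be met by adding a
large multiple of $u$ to $v$, and this does not affect the others. Hence a point of
$\cZ'$ is semistable exactly when its component in $\cZ(\A_F)$ is. This gives the
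second isomorphism. The map on cohomology is given by restricting characters from
$T^n$ to $(\C^\times)^F$.
\end{proof}

Every point of $\M^F$ lies in such a chart, as one sees by taking $u$ generic in
$\sigma(x)$. Thus the sets $\M^F$ form a stratification, $\M^F$ is smooth of
dimension $2\crk F$ with normal slice $\M(\A_F)$, and $\pi$ is an isomorphism over
the open stratum $\M^\emptyset$.

Let $R$ be $\Z$ or a field. By a {\bf perverse sheaf} we will mean a $T$-equivariant
perverse sheaf of $R$-modules, for the usual middle perversity \cite{BBD}, that is
constructible for this stratification. We put $\HH^i(P)=H_T^{i-2d}(\M;P)$. On a chart
as in Lemma \ref{chart}, the sheaf $P[-2\crk F]$ is induced from the pullback of a
perverse sheaf $P_F$ on $\M(\A_F)$. We therefore have a restriction map
$\HH^i(P)\to\HH^i(P_F)$.

Let $\IC_R$ be the intermediate extension of $R[2d]$ from the open stratum, so that
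$\HH^*(\IC_R)=\IH^*_T(\M;R)$. For $F\ne\emptyset$, its $*$-restriction to $\M^F$ lies in
degrees $<-2\crk F$, and its $!$-restriction lies in degrees $>-2\crk F$. Since $\M$
is a cone, it follows that
\begin{equation}\label{vanish}
\IH^{2d}(\M;\Z)=0\qquad\text{if }d>0.
\end{equation}
These bounds have two further standard consequences \cite{Ju}. First, there is a
unique morphism $\varphi:\IC_\Z\to\D\,\IC_\Z$ extending the identity on the open
stratum, where $\D$ is Verdier duality. Second, the derived tensor product
$\IC_\Z\otimes k$ is perverse and has no nonzero quotient supported on the boundary.
Its dual then has no such subobject, and so
\begin{equation}\label{image}
\IC_k=\operatorname{Im}\big(\varphi\otimes k:\ \IC_\Z\otimes k\to\D(\IC_\Z\otimes k)\big).
\end{equation}

\section{Flag lattices}\label{flag}

Let $\Y(\A)\subs\SR(\A)$ be the $S$-submodule generated by all of the flag lattices.
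Since the sets $G\sm F$ with $G\gtrdot F$ partition $I\sm F$, we have
\begin{equation}\label{key}
v\cdot y=\sum_{G\gtrdot F}\langle v,\nu_{FG}\rangle\,y\,\ell_{FG}
\qquad\text{for all }v\in V_F\text{ and }y\in Y_F.
\end{equation}
Put $S_F=\Sym(V/V_F)$, and choose a complement $V_F'$ to $V_F$ in $V$. Fix an
ordering $F_1,\ldots,F_s$ of the flats that refines inclusion.

\begin{lemma}\label{module}
\begin{enumerate}
\item[\rm(1)] Multiplication gives an isomorphism
$\bigoplus_F\Sym(V_F')\otimes Y_F\cong\Y(\A)$.
\item[\rm(2)] The summands indexed by $F_j,\ldots,F_s$ form the submodule killed by
$\res_{F_1},\ldots,\res_{F_{j-1}}$. The successive quotients of these submodules are
$S_F\otimes Y_F$.
\item[\rm(3)] An element $y\in\SR(\A)$ of degree less than $2d$ lies in $\Y(\A)$ if and
only if $\res_Fy\in\Y(\A_F)$ for all $F\ne I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{key} and downward induction on $j$, the summands indexed by
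$F_j,\ldots,F_s$ span the submodule generated by $Y_{F_j},\ldots,Y_{F_s}$. Write
$\SR(\A)=\bigoplus_F\SR_F$, where $\SR_F$ is spanned by the monomials whose support is
a basis of $F$. Then $\res_G$ is the projection onto $\bigoplus_{F\subs G}\SR_F$. The
summand indexed by $F$ maps into $\bigoplus_{G\supseteq F}\SR_G$, and its component in
$\SR_F$ is
$$f\otimes\sum_B t_B\,x_B\longmapsto\sum_B t_B\,f|_B\,x_B,$$
where $f|_B$ is obtained by setting $x_i=0$ for $i\notin B$. This map is injective,
because $f\mapsto f|_B$ is an isomorphism $\Sym(V_F')_\Q\to\Q[x_i\mid i\in B]$.
Statements (1) and (2) follow.

The map $\res_G$ is the identity on $Y_F$ if $F\subs G$ and zero otherwise, so the
condition in (3) is necessary. Suppose that $y\ne0$ satisfies it, and let $F$ be the
first flat for which $y$ has a nonzero component in $\SR_F$. Then $F\ne I$ for degree
reasons. That component equals $\res_Fy$, so it lies in $S_F\otimes Y_F$ by (2) applied
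to $\A_F$. We may remove it by subtracting an element of $\Sym(V_F')\otimes Y_F$, and
continue in this way until $y=0$.
\end{proof}

Let $\Rad_F\subs Y_F\otimes k$ denote the radical of our form.

\begin{lemma}\label{radical}
If $F\lessdot G$, then multiplication by $\ell_{FG}$ takes $\Rad_F$ into $\Rad_G$.
\end{lemma}

\begin{proof}
If $B$ is a basis of $F$ and $i\in G\sm F$, then $m(B\cup i)=|c_i|\,m(B)$. Hence
multiplication by $\ell_{FG}$ is adjoint to the map $\partial_{FG}$ that takes
$x_Bx_i$ to $\sign(c_i)\,x_B$ and kills the monomials of all other bases of $G$. It
suffices to show that $\partial_{FG}Y_G\subs Y_F$, which we do by induction on $\rk G$.

Consider $y\,\ell_{F'G}$ with $F'\lessdot G$ and $y\in Y_{F'}$. If $F'=F$, its image is
$(\sum|c_i|)\,y$. If $F'\ne F$, then a monomial $x_{B'}x_j$ of this product survives
only when $j\in F$ and $B'$ has exactly one element outside $F$. So the image is zero
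unless $H=F\cap F'$ is covered by both $F$ and $F'$. In that case there are nonzero
integers $e$ and $e'$ such that $\nu_{HF'}$ maps to $e\,\nu_{FG}$ and $\nu_{HF}$ maps to
$e'\nu_{F'G}$, and
$$\partial_{FG}(y\,\ell_{F'G})=\sign(e)\,e'\,(\partial_{HF'}y)\,\ell_{HF}\in Y_F.$$
\end{proof}

By Lemma \ref{radical} and Equation \eqref{key}, the submodule of $\Y(\A)\otimes k$
generated by the radicals is $\bigoplus_F\Sym(V'_F)\otimes\Rad_F$. We denote the
quotient by $\Y(\A;k)$. It is filtered with successive quotients $S_F\otimes L_F$. For
uniformity, when $R=\Z$ we put $L_F=Y_F$ and $\Y(\A;\Z)=\Y(\A)$.

\begin{lemma}\label{koszul}
$C(\A;R)$ is a subcomplex of the Koszul complex $\Y(\A;R)\otimes\Lambda V$, and the
inclusion is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By \eqref{key}, the Koszul differential on $L_F\otimes\Lambda V_F$ is given by the
formula in the introduction. It takes values in $C(\A;R)$ because $V_G$ is the kernel
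of $\nu_{FG}$ on $V_F$. On the successive quotients of the filtration by flats, the
inclusion is $L_F$ tensored with $\Lambda V_F\to S_F\otimes\Lambda V$. This is a
quasi-isomorphism, since $S_F\otimes\Lambda V_F'$ is a resolution of $\Z$.
\end{proof}

\section{The Kirwan stratification}\label{strat}

Call $\xi\in N_\Q$ {\bf generic} if it lies in no $(N_G)_\Q$ with $G\ne I$. A positive
multiple of such a $\xi$ is a cocharacter whose only fixed point is $0$. Its
attracting set is the closed subvariety
$$\Att_\xi=\{x\in\M\mid\xi\ge0\text{ on }\sigma(x)\}.$$
Put $\Phi_\xi(P)=H^0_{\Att_\xi}(\M;P)$. The next lemma uses an argument of Mirkovi\'c and
Vilonen \cite{MV}, which was applied to unimodular hypertoric varieties in \cite{BM2}.

\begin{lemma}\label{exact}
If $P$ is perverse and $\xi$ is generic, then $H^i_{\Att_\xi}(\M;P)=0$ for $i\ne0$. Thus
$\Phi_\xi$ is exact. Over a field $k$, the cup product
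$$\Phi_\xi(P)\otimes\Phi_{-\xi}(\D P)\to H^0_{\{0\}}(\M;\D k)=k$$
is a perfect pairing.
\end{lemma}

\begin{proof}
The map $\lambda$ is $T$-invariant, so it vanishes on $\Att_{\pm\xi}$. The locus
$\lambda=0$ has finitely many $T$-orbits, so it meets $\M^F$ in dimension at most
$\crk F=\frac12\dim\M^F$. Applying the support and cosupport conditions stratum by
stratum, we find that $H^i_c(\Att_{-\xi};P)=0$ for $i>0$ and that
$H^i_{\Att_\xi}(\M;P)=0$ for $i<0$.

Now embed $\M$ equivariantly in a linear representation. Braden's theorem
\cite[Theorem 1 and \S3]{Br}, valid for equivariant complexes over any commutative
ring of finite global dimension, says that the natural maps
$$H^i_{\Att_\xi}(\M;P)\to H^i_{\{0\}}(\Att_{-\xi};P)\to H^i_c(\Att_{-\xi};P)$$
are isomorphisms. This proves the vanishing. It also identifies our pairing with the
Verdier duality pairing between $H^0_c(\Att_{-\xi};P)$ and $H^0_{\Att_{-\xi}}(\M;\D P)$.
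\end{proof}

Fix an inner product on $V_\Q$. Choose $\theta\in V_\Q$ whose orthogonal projections
$\theta_F$ onto the subspaces $(V_F)_\Q$ have pairwise distinct lengths. Order the
flats $F_1,\ldots,F_s$ by decreasing length of $\theta_F$; this refines inclusion. Let
$\xi_F\in(N_F)_\Q$ be the inner product with $\theta_F-\theta$. Because the $\theta_F$ are
distinct, we have $\{i\mid\langle\theta_F,a_i\rangle=0\}=F$, and $\xi_F$ is generic for
$\A_F$. Let $U_F=U_{\theta_F}$ and $W_j=U_{F_1}\cup\cdots\cup U_{F_j}$, so that $W_s=\M$.

\begin{lemma}\label{kirwan}
Let $F=F_j$. Then $W_j\sm W_{j-1}$ is the closed subset
$T\times_{T_F}\big(\Att_{\xi_F}\times(V_F)_\C\big)$ of $U_F$.
\end{lemma}

\begin{proof}
The point of $\sigma(x)$ nearest to $\theta$ is the projection of $\theta$ onto the span of
a face, so it is one of the $\theta_G$. Since
$|\theta-\theta_G|^2=|\theta|^2-|\theta_G|^2$, it is the first one that lies in
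$\sigma(x)$. Hence $x\in W_j\sm W_{j-1}$ if and only if the nearest point is $\theta_F$. By
convexity, this means that $x\in U_F$ and $\xi_F\ge0$ on $\sigma(x)$. Finally, if
$x\in U_F$ has component $x'\in\M(\A_F)$, then $\sigma(x')$ is the image of $\sigma(x)$ in
$(V/V_F)_\R$, as one sees by adding large multiples of $\theta_F$.
\end{proof}

From now on we define $P_F$ using the chart $U_F$, and we put
$\Phi_F(P)=\Phi_{\xi_F}(P_F)$, placed in degree $2\rk F$.

\begin{proposition}\label{perfect}
Let $P$ be a perverse sheaf over $\Z$ or over a field.
\begin{enumerate}
\item[\rm(1)] The $S$-module $\HH^*(P)$ has a filtration with successive quotients
$S_F\otimes\Phi_F(P)$. In particular it vanishes in odd degrees, and $\HH^*$ is an exact
functor on perverse sheaves.
\item[\rm(2)] The cohomology with supports in $\Att_{\xi_I}$, which is
$S\otimes\Phi_I(P)$, maps isomorphically onto the kernel of
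$\HH^*(P)\to\bigoplus_{F\ne I}\HH^*(P_F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=F_j$. By excision and Lemmas \ref{chart} and \ref{kirwan},
$$H_T^{*-2d}(W_j,W_{j-1};P)\cong H^{*-2\rk F}_{T_F,\,\Att_{\xi_F}}(\M(\A_F);P_F).$$
By Lemma \ref{exact}, the spectral sequence over $BT_F$ that computes the right-hand
side has a single row, so this module is $S_F\otimes\Phi_F(P)$. It lies in even degrees.
By induction on $j$, the long exact sequences of the pairs $(W_j,W_{j-1})$ break into
short exact sequences. This proves (1), and also the injectivity in (2).

The same argument applies to $\A_F$, with $V_\Q/(V_F)_\Q$ identified with the orthogonal
complement of $V_F$ and with $\theta-\theta_F$ in place of $\theta$. Therefore
$S_F\otimes\Phi_F(P)$ injects into $\HH^*(P_F)$. It follows that a class which vanishes
on both $W_{j-1}$ and $U_{F_j}$ vanishes on $W_j$. By induction, a class vanishes on
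$U_F$ for all $F\ne I$ if and only if it vanishes on $W_{s-1}=\M\sm\Att_{\xi_I}$.
\end{proof}

The principal $T$-bundle $ET\times\M\to ET\times_T\M$ gives a spectral sequence
\begin{equation}\label{leray}
E_2^{a,b}=\HH^a(P)\otimes\Lambda^bV\ \Longrightarrow\ H^{a+b-2d}(\M;P),
\end{equation}
in which $d_2$ is the Koszul differential. The Koszul homology of $S_F$ is
$\Lambda V_F$, so Proposition \ref{perfect} implies that
\begin{equation}\label{range}
E_3^{a,b}=0\quad\text{unless $a$ is even and }a/2+b\le d.
\end{equation}

\section{Equivariant intersection cohomology}\label{equiv}

By the decomposition theorem \cite[6.2.5]{BBD}, $\pi_*\Q[2d]$ is a semisimple perverse
sheaf. There is therefore a unique morphism $\IC_\Q\to\pi_*\Q[2d]$ extending the identity
on the open stratum, and it is split injective. We obtain maps
\begin{equation}\label{embed}
\IH_T^*(\M;\Z)\to\IH^*_T(\M;\Q)\hookrightarrow\SR(\A).
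\end{equation}
By uniqueness and Lemma \ref{chart}, they intertwine restriction to $U_F$ with $\res_F$.

\begin{theorem}\label{integral}
The composition \eqref{embed} is an isomorphism from $\IH^*_T(\M(\A);\Z)$ onto $\Y(\A)$.
\end{theorem}

\begin{proof}
Let $P=\IC_\Z$. Since $P\otimes\Fp$ is perverse for every $p$, Lemma \ref{exact} and the
universal coefficient theorem show that each $\Phi_F(P)$ is torsion-free. Hence so is
$\HH^*(P)$, and the formation of both groups commutes with tensoring by a field. In
particular, \eqref{embed} is injective. Call its image $\Y'$.

We prove that $\Y'=\Y(\A)$ by induction on $d$, the case $d=0$ being trivial. Assume the
theorem for $\A_F$ whenever $F\ne I$. Comparing Proposition \ref{perfect}(2) with Lemma
\ref{module}(2), we find that $\Phi_F(P)\cong Y_F$ for these flats. So in each degree
less than $2d$, the groups $\Y'$ and $\Y(\A)$ have the same rank, and $\Y'\subs\Y(\A)$ by
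Lemma \ref{module}(3). In the same degrees, the composition
$$\Y'\otimes\Fp\to\Y(\A)\otimes\Fp\to\bigoplus_{F\ne I}\Y(\A_F)\otimes\Fp$$
is injective, by Proposition \ref{perfect}(2) applied to $P\otimes\Fp$. Thus the index of
$\Y'$ in $\Y(\A)$ is prime to every $p$, and the two modules agree below degree $2d$.

It remains to show that both are generated below degree $2d$. If $F\lessdot I$, then
$\ell_{FI}$ is the image of a generator of $V_F$, which proves this for $\Y(\A)$. For
$\Y'$ we use the spectral sequence \eqref{leray}, in which $E_3^{*,0}=\Y'/V\Y'$. By
\eqref{range}, this group vanishes above degree $2d$. Also by \eqref{range}, the source
$E_r^{2d-r,\,r-1}$ of any differential into $E_r^{2d,0}$ with $r\ge3$ is zero. Hence
$E_3^{2d,0}$ injects into $\IH^{2d}(\M;\Z)$, which vanishes by \eqref{vanish}.
\end{proof}

Let $\xi=\xi_I$. Applying Proposition \ref{perfect}(2) with $\theta$ and with $-\theta$, we
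may now identify both $\Phi_\xi(\IC_\Z)$ and $\Phi_{-\xi}(\IC_\Z)$ with $Y_I$. The morphism
$\varphi$ and the cup product define a $\Z$-valued pairing between them.

\begin{lemma}\label{form}
This pairing is $(-1)^d$ times the form on $Y_I$.
\end{lemma}

\begin{proof}
We may compute with rational coefficients. We may also compute equivariantly, since
equivariant and ordinary cohomology with supports in $\Att_{\pm\xi}$ agree in degree
zero. The pairing on $\IC_\Q$ is the restriction of the Poincar\'e pairing on
$\pi_*\Q[2d]$, because the two agree on the open stratum. So the pairing of
$y=\sum t_Bx_B$ with $y'=\sum t'_Bx_B$ is the integral over $\Mt$ of an equivariant class
which is supported on the compact set $\pi^{-1}(0)$ and has image $yy'$ in $\SR(\A)$.

At the fixed point indexed by $B$, the tangent weights are $\pm x_i$ for $i\in B$, and
the local group has order $m(B)$. By the localization formula, the integral is
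$$\sum_B\frac{t_B\,t'_B\,x_B^2}{m(B)\,(-1)^d\,x_B^2}=(-1)^d\,(y,y').$$
\end{proof}

\begin{theorem}\label{modular}
For every field $k$, there is an isomorphism of graded $S$-modules
$\IH^*_T(\M(\A);k)\cong\Y(\A;k)$. Its Hilbert series is
$\sum_F\rho_k(F)\big(q/(1-q)\big)^{\rk F}$.
\end{theorem}

\begin{proof}
Let $P=\IC_\Z\otimes k$. By Lemmas \ref{exact} and \ref{form}, the map
$$Y_I\otimes k=\Phi_\xi(P)\to\Phi_\xi(\D P)=\Phi_{-\xi}(P)^*$$
has kernel $\Rad_I$. By exactness and \eqref{image}, its image is $\Phi_\xi(\IC_k)$.
Applying this to each localization, we see that $\Phi_F(P)\to\Phi_F(\IC_k)$ is the
projection $Y_F\otimes k\to L_F$. Proposition \ref{perfect}(1) now gives the Hilbert
series, together with a surjection
$$\Y(\A)\otimes k=\HH^*(P)\to\IH_T^*(\M;k)$$
that is compatible with restriction to flats.

Let $y\in\Rad_F$. We claim that the image of $\res_Gy$ in $\IH^*_{T_G}(\M(\A_G);k)$ is zero
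for every flat $G$. If $F\not\subs G$, then $\res_Gy=0$. The case $G=F$ was shown above.
If $G\supsetneq F$, then by induction on $G$ and Proposition \ref{perfect}(2), the image
lies in $S_G\otimes L_G$, which is zero in degree $2\rk F$. Taking $G=I$, we find that
our surjection factors through $\Y(\A;k)$. It induces an isomorphism because the
Hilbert series agree.
\end{proof}

\section{The Betti numbers of \boldmath$\M(\A)$}\label{betti}

By Lemma \ref{koszul} and Theorems \ref{integral} and \ref{modular}, the spectral
sequence \eqref{leray} for $\IC_R$ takes the form
$$E_3=H^*(C(\A;R))\ \Longrightarrow\ \IH^*(\M;R),$$
where $L_F\otimes\Lambda^bV_F$ has bidegree $(2\rk F,b)$. We control its differentials
by weights, as Weber \cite{We} does for toric varieties. The Galois action will replace
the Frobenius endomorphisms that are available in the toric case.

\begin{theorem}\label{ordinary}
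Let $k$ be a field of characteristic $p>0$. Then
$$\dim\IH^i(\M(\A);k)\le\dim H^i(C(\A;k)),$$
with equality if $2p>d$ or $i<2p-1$. If $2p>d$, then $\IH^i(\M(\A);\Z)$ and
$H^i(C(\A;\Z))$ are isomorphic after localizing at $p$.
\end{theorem}

\begin{proof}
The inequality follows from the spectral sequence. For the rest we may take $k=\Fp$,
and we may replace $\Z$ by the $p$-adic integers $\Z_p$. In any bounded range of degrees
we may also replace $ET$ by $(\C^e\sm0)^d$ with $e$ large. All of our varieties and maps
are then defined over $\Q$. By comparison with \'etale cohomology \cite[\S6.1]{BBD}, the
group $\Gamma=\operatorname{Gal}(\bar\Q/\Q)$ acts on the spectral sequence, with
coefficients in either $\Fp$ or $\Z_p$.

Let $\chi:\Gamma\to\Z_p^\times$ be the cyclotomic character, which is surjective. The ring
$H^*_T(\Mt;\Q_p)$ is generated by first Chern classes, so $\Gamma$ acts on its part of
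degree $a$ by $\chi^{-a/2}$. By Section \ref{equiv}, the group $\IH^a_T(\M;\Z_p)$ injects
into this ring and surjects onto $\IH^a_T(\M;\Fp)$. Both maps commute with $\Gamma$, since
they come from morphisms of sheaves that are determined by their restrictions to the
open stratum. As $\Gamma$ acts on $H^b(T)$ by $\chi^{-b}$, it acts on $E_r^{a,b}$ by
$\chi^{-(a/2+b)}$.

The differential $d_r$ vanishes for odd $r$, and for even $r$ it lowers $a/2+b$ by
$r/2-1$. So it vanishes unless $p-1$ divides $r/2-1$. Consequently, a nonzero $d_r$ with
$r\ge3$ has $r\ge2p$, and its source has $b\ge2p-1$. This proves equality for $i<2p-1$.

Now suppose that $2p>d$. By \eqref{range}, the only possible source of such a
differential is $E^{0,d}$. If $E_3^{0,d}\ne0$ over $\Fp$, then $L_G=0$ for every flat $G$ of
rank one. In that case $L_F=0$ for all $F\ne\emptyset$, so the spectral sequence is
concentrated in the column $a=0$. Thus it degenerates at $E_3$ in every case.

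Over $\Z$, we claim that $E_3^{a,b}=0$ for $b\ge\max(1,d-1)$. By \eqref{range}, there are
two cases to check. If $a=0$, the claim holds because a form of positive degree that is
killed by contraction with every $a_i$ is zero. If $(a,b)=(2,d-1)$, let $\omega$ generate
$\Lambda^dV$. A cochain has the form $\sum_it_i\,x_i\otimes\iota_{a_i}\omega$, where the
integer $t_i$ depends only on the rank one flat containing $i$. It is closed only if
$t_i=t_j$ whenever $a_i$ and $a_j$ are independent, and then it is a multiple of the
differential of $1\otimes\omega$. This proves the claim.

Hence all nonzero terms have $b<2p-2$, and the spectral sequence over $\Z_p$ degenerates
at $E_3$. Moreover, the nonzero terms of a given total degree have distinct values of
$a/2+b$ modulo $p-1$. Choose $\gamma\in\Gamma$ such that $\chi(\gamma)$ generates
$\Fp^\times$. It acts on these terms by scalars that are distinct modulo $p$, so the
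filtration of $\IH^i(\M;\Z_p)$ splits by the Chinese remainder theorem.
\end{proof}

\begin{example}
Let $\A$ be the arrangement of the complete graph $K_4$, in the root lattice, and let
$p=3$. The form on the flag lattice of each of the four triangles has rank $1$ rather
than $2$, and the form on $Y_I$ has rank $3$ rather than $6$. The complex $C(\A;k)$
splits according to the value of $\rk F+b$ into four complexes
$$k,\qquad k^3\to k^6,\qquad k^3\to k^{12}\to k^7,\qquad k\to k^6\to k^7\to k^3,$$
which begin in degrees $0,1,2$, and $3$. From left to right, the six maps have ranks
$3,3,6,1,4$, and $3$. So the Betti numbers in degrees $0$ through $4$ are $1,0,3,3,2$,
while the rational ones are $1,0,3,0,2$.
\end{example}

\section{The broken circuit formula}\label{bc}

We first relate the flag lattices to the Orlik--Solomon algebra $\OS=\bigoplus_F\OS_F$.
The group $\OS_F$ is free of rank $|\mu(F)|$, and it is spanned by exterior monomials $e_B$
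indexed by the ordered bases of $F$. The simplicial boundary $\partial$ descends to $\OS$,
and it is injective on $\OS_F\otimes k$ for $F\ne\emptyset$ \cite[Chapter 3]{OT}. A chain
$\emptyset=G_0\lessdot\cdots\lessdot G_r=F$ defines a functional on $\OS_F$. It takes $e_B$
to the sign of the permutation that puts the $j^{\rm th}$ element of $B$ in
$G_j\sm G_{j-1}$ for all $j$, and to zero if there is no such permutation. These
functionals span $\Hom(\OS_F,\Z)$ \cite[\S2]{SV}.

Choose generators $\epsilon_F$ of $\Lambda^{\rk F}N_F$, and fix the signs of the $\nu_{FG}$ by
requiring that $\epsilon_G=\nu_{FG}\wedge\epsilon_F$. For an ordered basis $B$ of $F$, let
$\det B=\pm m(B)$ be its determinant with respect to $\epsilon_F$. The map
\begin{equation}\label{dual}
\psi\longmapsto\sum_B\psi(e_B)\,(\det B)\,x_B,
\end{equation}
with one ordering taken for each basis, sends the functional of a chain to the
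corresponding product of linear forms, up to sign. It is therefore an isomorphism
$\Hom(\OS_F,\Z)\cong Y_F$. Since $\det(i,B)=c_i\det B$ for $i\in G\sm F$, multiplication by
$\ell_{FG}$ becomes the transpose of the component $\OS_G\to\OS_F$ of $\partial$. In
particular, $Y_F$ has rank $|\mu(F)|$, and $\Y(\A)$ has Hilbert series
$h^{br}_\A(q)/(1-q)^d$.

\begin{proposition}\label{free}
Suppose that $\{a_i\mid i\in F\}$ spans $N_F\otimes k$ for every flat $F$. Then
$\Y(\A)\otimes k$ is free over $S\otimes k$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the complex of subsets of $I$ that are independent in $N\otimes k$, and let
$D$ be its augmented chain complex over $k$, graded by cardinality. Then
$D=\bigoplus_FD_F$, where $D_F$ is spanned by the bases $B$ of $F$ with $m(B)\ne0$ in $k$.
There is an obvious chain map $g:D\to\OS\otimes k$.

We construct a chain map $h:\OS\otimes k\to D$ with $h(1)=1$ and
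$h(\OS_F\otimes k)\subs D_F$, by induction on $F$. For $e$ in a basis of $\OS_F\otimes k$, the
chain $h(\partial e)$ is a cycle of degree $\rk F-1$ in the restriction of $\Delta$ to $F$. By
hypothesis, this restriction is a matroid complex of rank $\rk F$. It is shellable, so
its reduced homology vanishes below degree $\rk F$ \cite{Bj}. We may therefore choose
$h(e)\in D_F$ with boundary $h(\partial e)$. Since $\partial$ is injective on $\OS_F\otimes k$,
the same induction shows that $gh$ is the identity.

Let $X_F$ be the span of the monomials $x_B$ in the Stanley--Reisner ring $k[\Delta]$, as
$B$ runs over the bases of $F$ that lie in $\Delta$. Formula \eqref{dual} identifies
$D_F^*$ with $X_F$, and again the transpose of $\partial$ is given by multiplication by the
$\ell_{FG}$. Transposing $g$ and $h$, we see that $C(\A;\Z)\otimes k$ is a direct summand of
the complex $\bigoplus_FX_F\otimes\Lambda V_F$.

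The proof of Lemma \ref{module}(1) gives $k[\Delta]=\bigoplus_F\Sym(V_F')\otimes X_F$, because
$f\mapsto f|_B$ is an isomorphism over $k$ when $B\in\Delta$. The proof of Lemma \ref{koszul}
then shows that our last complex computes the Koszul homology of $k[\Delta]$. This ring is
Cohen--Macaulay, and $V\otimes k$ is a linear system of parameters because every facet of
$\Delta$ is a basis of $N\otimes k$ \cite{St}. So the homology is concentrated in exterior
degree $b=0$. The same is then true of the Koszul homology of $\Y(\A)\otimes k$, which is
therefore free.
\end{proof}

\begin{theorem}\label{criterion}
The group $\IH^*(\M(\A);k)$ is concentrated in even degrees with Poincar\'e polynomial
$h^{br}_\A(q)$ if and only if $\delta(\A)\ne0$ in $k$.
\end{theorem}

\begin{proof}
If the formula holds, then the spectral sequence of the Borel construction over $BT$
degenerates by parity, so $\IH_T^*(\M;k)$ has Hilbert series $h^{br}_\A(q)/(1-q)^d$. View
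this series and the one in Theorem \ref{modular} as polynomials in $q/(1-q)$. Comparing
coefficients in degree $d$ gives $\rho_k(I)=|\mu(I)|$, which means that $\delta(\A)\ne0$
in $k$.

Conversely, suppose that $\Rad_I=0$. Each component $\OS_G\to\OS_F$ of $\partial$ is
surjective, so multiplication by $\ell_{FG}$ is injective on $Y_F\otimes k$. Lemma
\ref{radical} then implies that $\Rad_F=0$ for all $F$, and hence that
$\IH^*_T(\M;k)=\Y(\A)\otimes k$. In terms of \eqref{dual}, the form on $Y_F$ is
$\sum_Bm(B)\,\psi(e_B)\,\psi'(e_B)$. It is nonzero over $k$, so $F$ has a basis with
$m(B)\ne0$ in $k$. By Proposition \ref{free}, the module $\IH^*_T(\M;k)$ is free. The
$E_3$ page of \eqref{leray} is thus concentrated in the row $b=0$, and its Hilbert series
is $h^{br}_\A(q)$.
\end{proof}

Since $\delta(\A)>0$, the case $k=\Q$ is the theorem of \cite{PW}. If $\A$ is unimodular,
then every $m(B)$ equals $1$, and the determinant formula of \cite{SV,BV} reads
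$$\delta(\A)=\prod_{F\ne\emptyset}|F|^{\,\beta(F)\,|\mu(F,I)|}.$$
Here $\beta(F)$ is Crapo's beta invariant of $\A_F$, which is positive exactly when the
matroid of $\A_F$ is connected.

\begin{corollary}
If $\A$ is unimodular, then the broken circuit formula holds in characteristic $p$ if and
only if $p$ does not divide the cardinality of any nonempty connected flat.
\end{corollary}

\begin{example}
Let $d=2$, with the $a_i$ primitive and pairwise independent. The form on $Y_I$ is the
reduced Laplacian of the complete graph on $I$ with edge weights $|\det(a_i,a_j)|$, so
$\delta(\A)$ is the weighted number of spanning trees. This agrees with Hepworth's formula
for the order of $H^4$ of the link \cite{He}. For the vectors $(1,0)$, $(0,1)$, $(1,2)$ we
get $\delta(\A)=5$. Thus the broken circuit formula holds in characteristic $2$, although
$\Mt$ has an orbifold point of order $2$. It fails in characteristic $5$, although $5$
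divides no $m(B)$ and the cardinality of no nonempty flat.
\end{example}

We conclude with the integral version of the formula. The groups $\IH^*(\M(\A_F);\Z)$ are
the local intersection cohomology groups of $\M(\A)$, and we show that a prime which
occurs in their torsion already occurs in degree two. Let $\bar a_i$ be the primitive
vector on the ray through $a_i$.

\begin{theorem}\label{torsion}
For any prime $p$, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] For every flat $F$, the group $\IH^*(\M(\A_F);\Z)$ has no $p$-torsion.
\item[\rm(2)] For every flat $F$, the group $\IH^2(\M(\A_F);\Z)$ has no $p$-torsion.
\item[\rm(3)] For every flat $F$, the vectors $\{\bar a_i\mid i\in F\}$ span $N_F\otimes\Fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). In the spectral sequence for $\IC_\Z$ we have $E_3^{0,b}=0$ for
$b>0$, as in the proof of Theorem \ref{ordinary}. Hence $\IH^2(\M;\Z)=E_3^{2,0}$. This is
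the cokernel of the map $V\to\bigoplus_{\rk G=1}\Z$ given by pairing with the primitive
normal vectors. The order of its torsion subgroup is the index in $N$ of the span of the
$\bar a_i$. Applying this to each $\A_F$ shows that (2) is equivalent to (3).

Now assume (3). This condition passes to localizations, so it suffices to prove (1) for
$F=I$. Rescaling the variables $x_i$ identifies the $S$-module $\Y(\A)$ with that of the
list $(\bar a_i)$. By Theorem \ref{integral} and Proposition \ref{free}, the module
$\HH^*(\IC_\Z\otimes\Fp)=\Y(\A)\otimes\Fp$ is free. By \eqref{leray}, the group
$H^*(\M;\IC_\Z\otimes\Fp)$ is then concentrated in even degrees. Any $p$-torsion in
$\IH^*(\M;\Z)$ would contribute to this group in two consecutive degrees, so there is none.
\end{proof}

\end{document}
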